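\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\La}{\mathcal L}
\newcommand{\Pol}{\mathcal P}
\newcommand{\ii}{\mathbf i}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\vac}{\mathbf v}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\pagestyle{plain}
\title{A short proof of the Central Limit Theorem for domino tilings of
rectangular Aztec diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bufetov and Knizel that the height
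function of a uniformly random domino tiling of a rectangular Aztec diamond,
with arbitrary boundary conditions on one side, fluctuates as the Gaussian Free
Field. Each row of the tiling is represented by an explicit operator on
polynomials in one variable. In a basis built from the boundary row these
operators are asymptotically Toeplitz, and Wick's formula follows from a
commutation relation. The proof uses only linear algebra and classical complex
analysis.
\end{abstract}
\maketitle

\section{Introduction}

We revisit the global fluctuations of uniformly random domino tilings of
\emph{rectangular Aztec diamonds}. These domains are rectangles with sawtooth
sides, with an arbitrary set of teeth removed from the bottom side. When no teeth
are removed, one gets the Aztec diamond of \cite{EKLP}. The main result of
Bufetov and Knizel \cite[Theorems 6.3 and 6.9]{BK} says that the centered height
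function converges to the Gaussian Free Field in an explicit complex coordinate.
We prove this result in its full generality (Theorems \ref{thm:gff} and
\ref{thm:cov}), starting from the definition of the domain. There are three
steps.

\textbf{Moments.} A tiling is a sequence of particle configurations
$x^0,x^1,\dots,x^N$, where $x^0$ is the boundary condition. Let
$D=N^{-1}\frac{d}{dz}$. In Proposition \ref{prop:moments} we express the joint
moments of the sums $\sum_i f(x^t_i)$ exactly through the operators
\[
X_t=z-\frac tN\,(\sinh D)^{-1}
\]
acting on polynomials.

\textbf{Fluctuations.} Let $P(z)=\prod_i(z-x_i^0)$. On the functions $z^kP(z)$ the
operator $D$ acts as multiplication by $\frac{P'}{NP}+\frac{k}{Nz}$. This factor
tends to the Stieltjes transform $S(z)$ of the limiting boundary measure, and no
other asymptotic input is needed. Thus $X_t$ becomes multiplication by
\[
\chi_\ka(z)=z-\frac{\ka}{\sinh S(z)},\qquad \ka=\lim t/N .
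\]
Multiplication operators commute, and this forces the moments to obey Wick's
formula (Lemma \ref{lem:wick}).

\textbf{Complex structure.} The variable $z$ is already the coordinate in which
the Gaussian Free Field appears. The function $1/\sinh S$ preserves the upper
half-plane. From this and the Cauchy--Schwarz inequality we obtain all the
geometry needed to identify the covariance (Proposition \ref{prop:liquid}).

\bigskip

The Gaussian Free Field was first found in domino tilings by Kenyon \cite{Ke}. The
proof in \cite{BK} rests on the multilevel Central Limit Theorem for Schur
generating functions \cite{BG} and on second order asymptotics of Schur functions
\cite{GP}, \cite{BG}. Its complex structure comes from a count of roots and an
argument of \cite{DM}. We use none of these ingredients. The method of \cite{BK}
was carried over to square-hexagon lattices in \cite{BL}. For lozenge tilings
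there are also proofs through correlation kernels \cite{P}, \cite{H} and through
loop equations \cite{GH}, \cite{BGG}. They reach domains and weights that are not
considered here, and they require much more analysis.

Our argument is closest to the work of Breuer and Duits \cite{BD}, Duits \cite{Du},
and Duits, Fahs and Kozhan \cite{DFK}. The principle that asymptotically Toeplitz
recurrence matrices produce Gaussian fluctuations is theirs, and Lemma
\ref{lem:wick} is a version of it. The multilevel theorem of \cite{Du} assumes a
constant number of particles and banded matrices, while \cite{DFK} treats one level
of a multiple orthogonal polynomial ensemble with a fixed number of weights. What
we add is the operators $X_t$ and the basis \eqref{eq:basis}. They bring a
decreasing number of particles and an arbitrary boundary row under this
principle.

Several other ideas are borrowed. The proof of Lemma \ref{lem:wick} imitates the
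derivation of the Heisenberg relations in the infinite wedge space \cite{KR}. The
martingales of Section \ref{sec:moments} are akin to the determinantal martingales
of \cite{Ka}. Proposition \ref{prop:liquid} adapts Biane's analysis of the free
convolution with a semicircle law \cite{Bi}. The passage from contour integrals to
the Green function through a logarithm is familiar from \cite{Bo} and \cite{BK}. In
each case we prove what we use.

The rest of the text has three parts. Section \ref{sec:model} contains the exact
formulas for finite $N$. In Section \ref{sec:clt} we state and prove the Central
Limit Theorem. Section \ref{sec:example} specializes the answer to the Aztec
diamond.

\section{Description of the model}\label{sec:model}

In this section $N$ is fixed. We encode tilings by particles and compute the joint
moments of their linear statistics. The outcome is Proposition
\ref{prop:moments}.

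\subsection{Combinatorics of the tilings}

\begin{defi}
Let $1=\Omega_1<\dots<\Omega_N$ be integers. The \emph{rectangular Aztec diamond}
$\mathcal R(N,\Omega)$ consists of $2N+1$ rows of squares, each square standing on
a corner. The rows are numbered $1,\dots,2N+1$ from the bottom. The squares of an
even row are labeled $0,\dots,\Omega_N$. The squares of an odd row are labeled
$0,\dots,\Omega_N-1$, except that the first row keeps only the squares
$\Omega_1-1,\dots,\Omega_N-1$. Square $i$ of an odd row shares an edge with
squares $i$ and $i+1$ of each neighboring row.
\end{defi}

Given a domino tiling, call a square a \emph{$V$-square} if its domino joins an odd
row to the row above it. Let $x^t$ and $y^t$ be the increasing sequences of labels
of the $V$-squares in rows $2t+1$ and $2t+2$, \emph{divided by $N$}. This is the
encoding of \cite{J}, \cite{BK}. In the notation of \cite{BK} the numbers $Nx^t_i$
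are the numbers $\mu^{(N-t)}_s+N-t-s$.

\begin{lem}\label{lem:bij}
Tilings of $\mathcal R(N,\Omega)$ are in bijection with sequences
$x^0,y^0,\dots,y^{N-1},x^N$ of increasing tuples in $N^{-1}\mathbb Z$ such that
$x^0_i=(\Omega_i-1)/N$, the tuples $x^t$ and $y^t$ have $N-t$ entries, and
\begin{equation}\label{eq:steps}
y_i^t-x_i^t\in\{0,1/N\},\qquad y^t_i\le x^{t+1}_i<y^t_{i+1}.
\end{equation}
\end{lem}

\begin{proof}
All squares of the first row are $V$-squares, and none of the last row are.
Dominos do not cross, so they pair the $V$-squares of rows $2t+1$ and $2t+2$ in
order. Such a pairing exists exactly when the first condition holds. Rows $2t+2$
and $2t+3$ form a zigzag path which begins and ends in row $2t+2$. Delete its
$V$-squares. What remains can be tiled, and then uniquely, exactly when all its
pieces have even length. This means that the deleted squares alternate between the
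two rows, with the first and the last in row $2t+2$. That is the second condition.
\end{proof}

\subsection{Uniform measure on the tilings}

Let $\Pol=\R[z]$, and let $\Pol_t$ be the subspace of polynomials of degree less
than $t$. Every power series in $D=N^{-1}\frac d{dz}$ acts on $\Pol$. In particular,
$e^D$ is the shift by $1/N$. Set
\[
L=\tanh(D/2)=(e^D-1)(e^D+1)^{-1}.
\]
This operator kills constants and lowers every positive degree by exactly one, so
$\ker L^t=\Pol_t$. For $x=(x_1,\dots,x_n)$ write
\[
[p_1,\dots,p_n](x)=\det\bigl(p_j(x_i)\bigr)_{i,j=1}^n,\qquad
W(x)=[1,z,\dots,z^{n-1}](x).
\]
Empty determinants are equal to $1$.

\begin{lem}\label{lem:sum}
Fix $x^t$ and let $n=N-t\ge1$. For any $p_2,\dots,p_n\in\Pol$ we have
\[
\sum_{y^t,\,x^{t+1}}[Lp_2,\dots,Lp_n](x^{t+1})=2\,[1,p_2,\dots,p_n](x^t),
\]
where the sum is over all pairs satisfying \eqref{eq:steps}.
\end{lem}

\begin{proof}
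Let $q_j=(e^D+1)^{-1}p_j$, so that $Lp_j=(e^D-1)q_j$. The sum over $x^{t+1}$
telescopes in each row of the determinant and gives
\[
\det\bigl(q_{j+1}(y^t_{i+1})-q_{j+1}(y^t_i)\bigr)_{i,j=1}^{n-1}
=[1,q_2,\dots,q_n](y^t).
\]
This vanishes when two entries of $y^t$ coincide, so we may sum it over all
$y^t\in x^t+\{0,1/N\}^n$. That summation applies $e^D+1$ to each of
$1,q_2,\dots,q_n$.
\end{proof}

Take $p_j=z^{j-1}$. Then the lemma says that $\sum W(x^{t+1})$ is a constant
multiple of $W(x^t)$. By downward induction, the number of ways to continue the
sequence of Lemma \ref{lem:bij} from $x^t$ is proportional to $W(x^t)$. Hence for
the uniformly random tiling and for pairs satisfying \eqref{eq:steps},
\begin{equation}\label{eq:markov}
\operatorname{Prob}(y^t,x^{t+1}\mid x^0,\dots,x^t)
=\operatorname{const}(N,t)\,\frac{W(x^{t+1})}{W(x^t)}.
\end{equation}

\subsection{A formula for the moments}\label{sec:moments}

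The operator $\sinh D$ also lowers every positive degree by exactly one. Hence it
has a linear right inverse $J$ on $\Pol$, which raises degrees by one. We fix $J$
by requiring $(Jp)(0)=0$, and define
\[
X_t=z-\frac tN\,J .
\]
For a power series $h$ we have $h(D)\,z=z\,h(D)+N^{-1}h'(D)$. The series
$h(s)=\tanh^t(s/2)$ satisfies $h'(s)\sinh s=t\,h(s)$, so $h'(D)=tL^tJ$. Therefore
$L^tX_t=zL^t$, and
\begin{equation}\label{eq:inter}
L^tf(X_t)=f(z)\,L^t\qquad\text{for all } f\in\Pol .
\end{equation}

Let $\Lambda$ be the $N$-th exterior power of $\Pol$. Define a vector
$\vac\in\Lambda$ and a linear functional $\Phi$ on $\Lambda$ by
\[
\vac=1\wedge z\wedge\dots\wedge z^{N-1},\qquad
\Phi(p_1\wedge\dots\wedge p_N)=\frac{[p_1,\dots,p_N](x^0)}{W(x^0)}.
\]
For an operator $T$ on $\Lambda$ put $\langle T\rangle=\Phi(T\vac)$. An operator $A$
on $\Pol$ gives two operators on $\Lambda$:
\[
\widehat A(p_1\wedge\dots\wedge p_N)
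=\sum_{j=1}^N p_1\wedge\dots\wedge Ap_j\wedge\dots\wedge p_N,
\qquad A^\circ=\widehat A-\langle\widehat A\rangle .
\]
The map $A\mapsto\widehat A$ is linear and preserves commutators. Finally, let
\[
Y_t(f)=\sum_i f(x^t_i)-\E\sum_i f(x^t_i).
\]

\begin{prop}\label{prop:moments}
For $0\le t_1\le\dots\le t_r\le N$ and $f_1,\dots,f_r\in\Pol$ we have
\[
\E\bigl[Y_{t_1}(f_1)\cdots Y_{t_r}(f_r)\bigr]
=\bigl\langle f_1(X_{t_1})^\circ\cdots f_r(X_{t_r})^\circ\bigr\rangle .
\]
\end{prop}

\begin{proof}
Let $\Lambda_t\subset\Lambda$ be the span of the vectors
\[
\xi=1\wedge z\wedge\dots\wedge z^{t-1}\wedge p_1\wedge\dots\wedge p_{N-t}.
\]
These spaces decrease with $t$, and all of them contain $\vac$. Since $\Lambda_t$ is
a copy of the $(N-t)$-th exterior power of $\Pol/\Pol_t$, the formula
\[
\Phi_t(\xi)=c_t\,\frac{[L^tp_1,\dots,L^tp_{N-t}](x^t)}{W(x^t)}
\]
defines a random linear functional on $\Lambda_t$. For $\xi=\vac$ the fraction is a
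nonzero constant, and we choose $c_t$ so that $\Phi_t(\vac)=1$. Note that
$\Phi_0=\Phi$.

First, these functionals form a martingale:
\begin{equation}\label{eq:mart}
\E\bigl[\Phi_{t+1}(\xi)\mid x^0,\dots,x^t\bigr]=\Phi_t(\xi),
\qquad \xi\in\Lambda_{t+1}.
\end{equation}
Indeed, it suffices to take $\xi$ as above with $p_1=z^t$, so that $L^tp_1$ is a
nonzero constant. By \eqref{eq:markov} and Lemma \ref{lem:sum}, applied to
$L^tp_2,\dots,L^tp_{N-t}$, the two sides agree up to a factor which depends only on
$N$ and $t$. The choice $\xi=\vac$ shows that this factor is $1$.

Second, let $A=f(X_t)$. By \eqref{eq:inter} it preserves $\Pol_t=\ker L^t$, so
$\widehat A$ preserves $\Lambda_t$. Its action on the first $t$ factors of $\xi$
multiplies $\xi$ by the trace $\tau$ of $A$ on $\Pol_t$. Again by \eqref{eq:inter},
its action on $p_j$ replaces $L^tp_j$ by $fL^tp_j$ in the determinant. After
summation over $j$, each term of the determinant is multiplied by
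$\sum_if(x_i^t)$. Thus
\[
\Phi_t(\widehat A\xi)=\Bigl(\tau+\sum_i f(x^t_i)\Bigr)\Phi_t(\xi).
\]
Taking $\xi=\vac$ and using \eqref{eq:mart}, we find
$\langle\widehat A\rangle=\tau+\E\sum_if(x_i^t)$. Hence
\begin{equation}\label{eq:eigen}
\Phi_t\bigl(f(X_t)^\circ\,\xi\bigr)=Y_t(f)\,\Phi_t(\xi),\qquad \xi\in\Lambda_t.
\end{equation}

Now let $\xi_a=f_a(X_{t_a})^\circ\cdots f_r(X_{t_r})^\circ\vac$, which lies in
$\Lambda_{t_a}$. By \eqref{eq:mart}, \eqref{eq:eigen} and downward induction on $a$,
\[
\Phi_{t_a}(\xi_a)
=\E\bigl[Y_{t_a}(f_a)\cdots Y_{t_r}(f_r)\mid x^0,\dots,x^{t_a}\bigr].
\]
It remains to note that $\E\,\Phi_{t_1}(\xi_1)=\Phi(\xi_1)$.
\end{proof}

\section{Central Limit Theorem}\label{sec:clt}

From now on $N\to\infty$, and $\Omega$ depends on $N$. We assume only that
\begin{equation}\label{eq:assume}
\sup_N\frac{\Omega_N}{N}<\infty
\qquad\text{and}\qquad
\frac1N\sum_{i=1}^N\delta_{x_i^0}\to\eta\quad\text{weakly}.
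\end{equation}
The regular sequences of boundary rows considered in \cite{BK} have these
properties. The probability measure $\eta$ has compact support. It has a density
bounded by $1$, since the particles are at least $1/N$ apart. The symbol $\oint$
stands for a counterclockwise integral over a large circle.

\subsection{The liquid region}

Let $\HH$ be the open upper half-plane. For $0<\ka<1$ set
\[
S(z)=\int\frac{\eta(ds)}{z-s},\qquad F(z)=\frac1{\sinh S(z)},\qquad
\chi_\ka(z)=z-\ka F(z).
\]
The bound on the density gives $-\pi<\Im S<0$ on $\HH$. Since
$\Im\sinh S=\cosh(\Re S)\sin(\Im S)$, the function $F$ maps $\HH$ to $\HH$. Near
infinity it is given by a real Laurent series $z-\alpha-\gamma/z+\cdots$, where
$\alpha$ is the mean of $\eta$ and $\gamma=\operatorname{Var}(\eta)+\frac16>0$. By
Nevanlinna's representation theorem, a holomorphic self-map of $\HH$ with such an
expansion has the form
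\[
F(z)=z-\alpha-\int\frac{\sigma(ds)}{z-s},
\]
where $\sigma$ is a compactly supported positive measure on $\R$ of mass $\gamma$.
For $z\in\HH$ put
\begin{equation}\label{eq:coord}
\ka_\La(z)=\frac{\Im z}{\Im F(z)}
=\Bigl(1+\int\frac{\sigma(ds)}{|z-s|^2}\Bigr)^{-1},
\qquad
\chi_\La(z)=z-\ka_\La(z)F(z).
\end{equation}
These are the unique real numbers $\ka,\chi$ for which $z-\ka F(z)=\chi$.
Substituting $F=2e^S/(e^{2S}-1)$ turns \eqref{eq:coord} into the formulas of
\cite[Proposition 6.2]{BK}. Note that $\ka_\La$ strictly increases along vertical
lines and tends to $1$ at infinity, and that
\begin{equation}\label{eq:im}
\Im\chi_\ka(z)=\Bigl(1-\frac{\ka}{\ka_\La(z)}\Bigr)\Im z .
\end{equation}

As in \cite[Section 6.1]{BK}, the \emph{liquid region} $\La$ is the set of
$(\chi,\ka)\in\R\times(0,1)$ for which the equation $\chi_\ka(z)=\chi$ has a root in
$\HH$. Let $\La_\ka=\{\chi:(\chi,\ka)\in\La\}$. By \eqref{eq:im}, this is the image
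of the level set $\{\ka_\La=\ka\}$ under $\chi_\ka$.

\begin{prop}\label{prop:liquid}
Let $0<\ka<1$.
\begin{enumerate}
\item On the set $\{\ka_\La\ge\ka\}$ the function $\chi_\ka$ is injective and
$2$-Lipschitz, and $\chi_\ka(z)-(1-\ka)z$ is bounded.
\item The image of this set is $\HH\cup\La_\ka$. The inverse map $\zeta_\ka$ sends
$\HH$ conformally onto $\{\ka_\La>\ka\}$.
\item As $\ep\downarrow0$, we have $\zeta_\ka(x+\ii\ep)\to\zeta_\ka(x)$ for
$x\in\La_\ka$, and $\Im\zeta_\ka(x+\ii\ep)\to0$ for all other real $x$.
\item The set $\La$ is open, each $\La_\ka$ is bounded, and
$(\chi_\La,\ka_\La)\colon\HH\to\La$ is a homeomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On this set $\ka\int|z-s|^{-2}\sigma(ds)\le1-\ka$. For two distinct points $z,w$
of it,
\[
\frac{\chi_\ka(z)-\chi_\ka(w)}{z-w}=1-\ka-\ka\int\frac{\sigma(ds)}{(z-s)(w-s)},
\qquad
\ka\int\frac{\sigma(ds)}{|z-s|\,|w-s|}\le1-\ka,
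\]
by the Cauchy--Schwarz inequality. So the difference quotient has modulus at most
$2$. Its real part is strictly positive, because $(z-s)(w-s)$ is never a positive
real number. The same inequality bounds
$\chi_\ka(z)-(1-\ka)z=\ka\alpha+\ka\int(z-s)^{-1}\sigma(ds)$.

(2) By \eqref{eq:im}, the nonempty open set $\{\ka_\La>\ka\}$ consists of all
$z\in\HH$ with $\chi_\ka(z)\in\HH$. Its image is open. Suppose that
$\chi_\ka(z_n)\to x\in\HH$ for some points $z_n$ of this set. These points are
bounded by (1), and $\Im z_n\ge\Im\chi_\ka(z_n)$. Hence they have a limit point in
$\HH$, which is mapped to $x$. So the image is also closed in $\HH$, and equals
$\HH$.

(3) If $x\in\La_\ka$, then $\chi_\ka$ maps every small neighborhood of
$\zeta_\ka(x)$ onto a neighborhood of $x$. This gives the first claim. If
$x\notin\La_\ka$, then the points $\zeta_\ka(x+\ii\ep)$ stay bounded by (1). They
have no limit point in $\HH$, since it would solve $\chi_\ka(z)=x$.

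(4) The map is continuous, and it is bijective by (1). By Rouch\'e's theorem, a root
of $\chi_\ka(z)=\chi$ in $\HH$ persists and moves continuously when $(\chi,\ka)$ is
perturbed. So $\La$ is open and the inverse map is continuous. The level set
$\{\ka_\La=\ka\}$ is bounded, and by (1) so is its image $\La_\ka$.
\end{proof}

\subsection{Gaussian Free Field}

Let
\[
G(z,w)=-\frac1{2\pi}\ln\Bigl|\frac{z-w}{z-\bar w}\Bigr|\ge0,\qquad z,w\in\HH .
\]
The Gaussian Free Field $\mathfrak G$ on $\HH$ with zero boundary conditions (see
\cite{Sh}) assigns a random variable $\int\mathfrak G\,d\nu$ to each finite signed
measure $\nu$ with $\iint G\,d|\nu|\,d|\nu|<\infty$. These variables are centered and
jointly Gaussian, with covariances $\iint G\,d\nu\,d\nu'$. The moments of
$\mathfrak G$ along the level sets of $\ka_\La$ are
\[
\mathcal M_j^\ka=\int_{\{\ka_\La=\ka\}}\chi_\La(z)^j\,\mathfrak G(z)\,d\chi_\La(z)
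=\int_{\La_\ka}x^j\,\mathfrak G(\zeta_\ka(x))\,dx .
\]
Thus they form a centered Gaussian family with
\begin{equation}\label{eq:gffcov}
\E\bigl[\mathcal M_j^{\ka_1}\mathcal M_k^{\ka_2}\bigr]
=\int_{\La_{\ka_1}}\int_{\La_{\ka_2}}
x^jy^k\,G\bigl(\zeta_{\ka_1}(x),\zeta_{\ka_2}(y)\bigr)\,dy\,dx .
\end{equation}
We check in Section \ref{sec:proof} that these integrals converge absolutely. The
level sets need not be connected.

\subsection{Statement of the result}

For the uniformly random tiling of $\mathcal R(N,\Omega)$ let
\[
\Delta^N(\chi,\ka)=\sqrt\pi\,\#\{i:x_i^{\lfloor\ka N\rfloor}\ge\chi\},
\qquad
M_j^\ka=\int_\R\chi^j\bigl(\Delta^N(\chi,\ka)-\E\Delta^N(\chi,\ka)\bigr)\,d\chi .
\]
This is the normalization of the height function in which \cite[Theorem 6.3]{BK} is
stated. The usual domino height function differs from $-4\Delta^N/\sqrt\pi$ by a
nonrandom term.

\begin{thm}[Central Limit Theorem]\label{thm:gff}
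Assume \eqref{eq:assume}. As $N\to\infty$, the family
$\{M_j^\ka\}_{0<\ka\le1,\ j\in\mathbb Z_{\ge0}}$ converges to
$\{\mathcal M_j^\ka\}_{0<\ka\le1,\ j\in\mathbb Z_{\ge0}}$ in the sense of joint
moments and of finite-dimensional distributions.
\end{thm}

For $\ka=1$ both variables vanish, since there are no particles and the level set is
empty. So we consider only $0<\ka<1$.

\subsection{Asymptotically Toeplitz operators}

Let $P(z)=\prod_{i=1}^N(z-x_i^0)$, and define
\begin{equation}\label{eq:basis}
e_k=\text{the polynomial part of }z^kP(z),\qquad k\in\mathbb Z .
\end{equation}
For $k<-N$ this is zero. For $k\ge-N$ it is monic of degree $N+k$, so these
polynomials form a basis of $\Pol$, and $\vac=e_{-N}\wedge\dots\wedge e_{-1}$. For
$k\ge0$ the polynomial $e_k$ vanishes at every $x^0_i$. Therefore
\begin{equation}\label{eq:coef}
\Phi(\xi)\text{ is the coefficient of }\vac\text{ in }\xi
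\end{equation}
with respect to the basis $e_{k_1}\wedge\dots\wedge e_{k_N}$, $k_1<\dots<k_N$, of
$\Lambda$. For an operator $A$ on $\Pol$ write $Ae_k=\sum_jA_{jk}e_j$.

\begin{defi}
An operator $A$ on $\Pol$, depending on $N$, \emph{has the symbol}
$a(z)=\sum_ma_mz^m$ if it raises degrees by at most a constant independent of $N$,
and $A_{jk}\to a_{j-k}$ as $N\to\infty$ for all fixed $j,k\in\mathbb Z$.
\end{defi}

A symbol has finitely many positive powers of $z$. Functions meromorphic at infinity
are identified with their Laurent series there. The symbol of a sum is the sum of the
symbols. The same holds for products, since for fixed $j,k$ the index $l$ in
$\sum_lA_{jl}B_{lk}$ runs over a finite set independent of $N$.

\begin{lem}\label{lem:symbol}
If $t/N\to\ka$ and $f\in\Pol$, then $f(X_t)$ has the symbol $f(\chi_\ka(z))$.
\end{lem}

\begin{proof}
The difference $ze_k-e_{k+1}$ is a multiple of $e_{-N}=1$, so multiplication by $z$
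has the symbol $z$. Differentiation commutes with taking the polynomial part.
Expanding $P'/P$ at infinity, we get
\[
De_k=\frac kN\,e_{k-1}+\sum_{m\ge0}\Bigl(\frac1N\sum_i(x_i^0)^m\Bigr)e_{k-m-1}.
\]
By \eqref{eq:assume}, $D$ has the symbol $S$. Since $D$ lowers degrees, a fixed matrix
entry of $K=\sinh D$ involves a fixed number of powers of $D$. So $K$ has the symbol
$\sinh S$. The identity $KJ=1$ reads
\[
\sum_{l=j+1}^{k+1}K_{jl}J_{lk}=\delta_{jk},\qquad j=k,k-1,\dots
\]
These equations successively determine $J_{k+1,k},J_{k,k},\dots$, and
$K_{j,j+1}\to1$. Hence the entries of $J$ converge to the solution of the limiting
equations, which is given by the coefficients of $1/\sinh S$. So $J$ has the symbol
$F$, and $X_t$ has the symbol $\chi_\ka$.
\end{proof}

For two symbols put
\[
\mathcal B(a,b)=\sum_{m\ge1}m\,a_{-m}b_m .
\]
This sum is finite.

\begin{lem}\label{lem:wick}
If $A_1,\dots,A_r$ have the symbols $a^{(1)},\dots,a^{(r)}$, then
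\[
\lim_{N\to\infty}\langle A_1^\circ\cdots A_r^\circ\rangle
=\sum_{\Pi}\ \prod_{\{i<j\}\in\Pi}\mathcal B(a^{(i)},a^{(j)}),
\]
where $\Pi$ runs over the partitions of $\{1,\dots,r\}$ into pairs.
\end{lem}

\begin{proof}
We use induction on $r$. The cases $r=0,1$ are trivial. Write $A_1=A^++A^-$, where
$A^+$ keeps the entries $(A_1)_{jk}$ with $j>k$ and $A^-$ keeps the others. Both parts
have symbols. The operator $\widehat{A^+}$ increases the sum of the indices of a basis
vector of $\Lambda$, and this sum is smallest for $\vac$. So \eqref{eq:coef} gives
$\Phi\bigl((A^+)^\circ\xi\bigr)=0$ for all $\xi$. The operator $A^-$ preserves
$\Pol_N$, so $\vac$ is an eigenvector of $\widehat{A^-}$, and $(A^-)^\circ\vac=0$.

We may therefore replace $A_1^\circ$ by $(A^-)^\circ$ and commute it to the right
until it kills $\vac$. With $C_j=[A^-,A_j]$ we have
$[(A^-)^\circ,A_j^\circ]=\langle\widehat{C_j}\rangle+C_j^\circ$, so
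\begin{equation}\label{eq:rec}
\langle A_1^\circ\cdots A_r^\circ\rangle
=\sum_{j=2}^r\Bigl\langle A_2^\circ\cdots A_{j-1}^\circ
\bigl(\langle\widehat{C_j}\rangle+C_j^\circ\bigr)
A_{j+1}^\circ\cdots A_r^\circ\Bigr\rangle .
\end{equation}
Symbols commute, so $C_j$ has the symbol $0$. By the induction hypothesis for $r-1$
operators, the terms containing $C_j^\circ$ tend to zero. Next, by \eqref{eq:coef},
\[
\langle\widehat{C_j}\rangle=\sum_{k<0}(C_j)_{kk}
=\sum_{k<0}\sum_l\bigl(A^-_{kl}(A_j)_{lk}-(A_j)_{kl}A^-_{lk}\bigr)
=\sum_{k<0\le l}(A_1)_{kl}(A_j)_{lk}.
\]
Here the terms with $l<0$ have cancelled, and we used that $A^-_{lk}=0$ for $l>k$. In
the last sum $l-k$ is bounded independently of $N$, and there are $m$ pairs with
$l-k=m$. Hence $\langle\widehat{C_j}\rangle\to\mathcal B(a^{(1)},a^{(j)})$. Now
\eqref{eq:rec} and the induction hypothesis for $r-2$ operators give the claim.
\end{proof}

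\begin{thm}\label{thm:cov}
Assume \eqref{eq:assume}. The variables $Y_{\lfloor\ka N\rfloor}(f)$, where $0<\ka<1$
and $f\in\Pol$, converge to a centered Gaussian family in the sense of joint moments
and of finite-dimensional distributions. For $\ka_1\le\ka_2$,
\begin{multline}\label{eq:cov}
\lim_{N\to\infty}
\E\bigl[Y_{\lfloor\ka_1N\rfloor}(f)\,Y_{\lfloor\ka_2N\rfloor}(g)\bigr]
=\mathcal B(f\circ\chi_{\ka_1},\,g\circ\chi_{\ka_2})\\
=\frac1{(2\pi\ii)^2}\oint\!\!\oint_{|z|<|w|}
f(\chi_{\ka_1}(z))\,g(\chi_{\ka_2}(w))\,\frac{dz\,dw}{(z-w)^2}.
\end{multline}
\end{thm}

\begin{proof}
By Proposition \ref{prop:moments} and Lemmas \ref{lem:symbol} and \ref{lem:wick}, the
covariances converge to the stated values of $\mathcal B$, and all joint moments
converge to the corresponding Wick sums. These sums are the moments of a Gaussian
family, which is determined by its moments. The second equality follows from
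$(z-w)^{-2}=\sum_{m\ge1}mz^{m-1}w^{-m-1}$.
\end{proof}

\begin{rem}
In \cite[Theorem 6.9]{BK} the integral \eqref{eq:cov} is written in the coordinate
$u=e^{S(z)}-1$. The function $H$ used there is defined so that the inverse
substitution is $z=Z(u)=\frac1u+1+(1+u)H'(1+u)$. Since
$F(z)=(1+u)\bigl(\frac1u-\frac1{u+2}\bigr)$, we get
\[
\chi_\ka(Z(u))=(1-\ka)\Bigl(\frac1u+1\Bigr)+(1+u)\Bigl(H'(1+u)+\frac\ka{u+2}\Bigr).
\]
The kernel becomes
\[
\frac{Z'(u)Z'(v)}{(Z(u)-Z(v))^2}
=\partial_u\partial_v\log\Bigl(-uv\,\frac{Z(u)-Z(v)}{u-v}\Bigr)+\frac1{(u-v)^2},
\]
which is the function $Q(u,v)$ of that theorem.
\end{rem}

\subsection{Proof of Theorem \ref{thm:gff}}\label{sec:proof}

It remains to express $\mathcal B$ through the Green function. For $w\in\HH$ let
\[
\varphi_w(z)=\frac1{2\ii}\log\frac{z-w}{z-\bar w},
\]
with the principal branch of the logarithm. This function is holomorphic off the
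segment $[\bar w,w]$ and commutes with complex conjugation. Moreover,
$|\Re\varphi_w|\le\pi/2$, and $\Im\varphi_w(z)=\pi G(z,w)$ for $z\in\HH$.

\begin{lem}\label{lem:contour}
Let $0<\ka<1$ and $f\in\Pol$. Suppose that either $\varphi\in\Pol$, or
$\varphi=\varphi_w$ with $\ka_\La(w)\le\ka$. Then
\[
\frac1{2\pi\ii}\oint f(\chi_\ka(z))\,\varphi'(z)\,dz
=\frac1\pi\int_{\La_\ka}f'(x)\,\Im\varphi(\zeta_\ka(x))\,dx .
\]
\end{lem}

\begin{proof}
Extend $\zeta_\ka$ from $\HH$ to the lower half-plane by reflection. Near infinity it
agrees with the local inverse of $\chi_\ka(z)=(1-\ka)z+O(1)$. So it is holomorphic
outside a real segment. Choose $\rho$ such that $(-\rho,\rho)$ contains this segment
and $\La_\ka$. In the case $\varphi=\varphi_w$, the set
$\zeta_\ka(\HH)=\{\ka_\La>\ka\}$ misses $[\bar w,w]$, because $\ka_\La$ increases
along vertical lines. Thus in both cases $\varphi\circ\zeta_\ka$ is holomorphic off
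the real line and, for $\rho$ large, also near $\{|x|\ge\rho\}$.

Integrate by parts, substitute $z=\zeta_\ka(x)$, and deform the contour to the
rectangle with vertices $\pm\rho\pm\ii\ep$. By conjugation symmetry, the left-hand
side becomes
\begin{equation}\label{eq:flat}
-\frac1{2\pi\ii}\oint f'(x)\,\varphi(\zeta_\ka(x))\,dx
=\lim_{\ep\downarrow0}\frac1\pi\int_{-\rho}^{\rho}
\Im\bigl[f'(x+\ii\ep)\,\varphi(\zeta_\ka(x+\ii\ep))\bigr]dx .
\end{equation}

The functions $x\mapsto\varphi(\zeta_\ka(x+\ii\ep))$, $0<\ep\le1$, are bounded in
$L^2[-\rho,\rho]$. Indeed, the points $\zeta_\ka(x+\ii\ep)$ are bounded by Proposition
\ref{prop:liquid}(1), which settles the polynomial case. The function $\varphi_w$ is
unbounded on $\HH$ only near $w$, where it grows logarithmically. By the Lipschitz
bound, the set $\{x:|\zeta_\ka(x+\ii\ep)-w|<\delta\}$ has diameter at most $4\delta$.
This gives exponential tails uniformly in $\ep$.

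Hence in \eqref{eq:flat} we may replace $f'(x+\ii\ep)$ by $f'(x)$ and pass to the limit
under the integral. By Proposition \ref{prop:liquid}(3), the function
$\Im\varphi(\zeta_\ka(x+\ii\ep))$ tends to $\Im\varphi(\zeta_\ka(x))$ on $\La_\ka$,
apart from at most one point, where $\zeta_\ka(x)=w$. It tends to zero off $\La_\ka$,
since $\Im\varphi$ is continuous up to the real line and vanishes there.
\end{proof}

Let $\ka_1\le\ka_2$ and $f,g\in\Pol$. Let $p\in\Pol$ be the polynomial part of the
Laurent series of $g\circ\chi_{\ka_2}$. The definition of $\mathcal B$ and Lemma
\ref{lem:contour} with $\varphi=p$ give
\[
\mathcal B(f\circ\chi_{\ka_1},\,g\circ\chi_{\ka_2})
=\frac1{2\pi\ii}\oint f(\chi_{\ka_1}(z))\,p'(z)\,dz
=\frac1\pi\int_{\La_{\ka_1}}f'(x)\,\Im p(\zeta_{\ka_1}(x))\,dx .
\]
For $x\in\La_{\ka_1}$ the point $w=\zeta_{\ka_1}(x)$ satisfies
$\ka_\La(w)=\ka_1\le\ka_2$. Cauchy's formula and Lemma \ref{lem:contour} with
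$\varphi=\varphi_w$ give
\[
\Im p(w)=\frac{p(w)-p(\bar w)}{2\ii}
=\frac1{2\pi\ii}\oint g(\chi_{\ka_2}(z))\,\varphi_w'(z)\,dz
=\int_{\La_{\ka_2}}g'(y)\,G(w,\zeta_{\ka_2}(y))\,dy .
\]
Combining the two formulas, we obtain
\begin{equation}\label{eq:final}
\pi\,\mathcal B(f\circ\chi_{\ka_1},\,g\circ\chi_{\ka_2})
=\int_{\La_{\ka_1}}\int_{\La_{\ka_2}}
f'(x)\,g'(y)\,G\bigl(\zeta_{\ka_1}(x),\zeta_{\ka_2}(y)\bigr)\,dy\,dx .
\end{equation}
Since $G\ge0$ and the sets $\La_\ka$ are bounded, the case $f(z)=g(z)=z$ shows that
all the integrals \eqref{eq:gffcov} converge absolutely.

Finally, the particles are nonnegative and their number in each row is not random. So
the integrand in the definition of $M_j^\ka$ vanishes for $\chi\le0$, and
\[
M_j^\ka=\sqrt\pi\;Y_{\lfloor\ka N\rfloor}\Bigl(\frac{z^{j+1}}{j+1}\Bigr).
\]
By Theorem \ref{thm:cov} these variables converge to a centered Gaussian family. By
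\eqref{eq:final} its covariance is \eqref{eq:gffcov}. This proves Theorem
\ref{thm:gff}.\qed

\section{Example: the Aztec diamond}\label{sec:example}

Let $\Omega=(1,\dots,N)$. Then $\eta$ is the Lebesgue measure on $[0,1]$, and
\[
S(z)=\log\frac z{z-1},\qquad F(z)=z-\frac12-\frac{1/4}{z-1/2},\qquad
\sigma=\frac14\,\delta_{1/2}.
\]
The level set $\{\ka_\La=\ka\}$ is the semicircle
$z=\frac12+\frac12\sqrt{\ka/(1-\ka)}\,e^{\ii\theta}$, $0<\theta<\pi$. On it we have
$\chi_\La(z)=\frac12+\sqrt{\ka(1-\ka)}\cos\theta$. So $\La$ is the disc
$(2\chi-1)^2+(2\ka-1)^2<1$ bounded by the arctic circle. By Theorem \ref{thm:cov},
the sums $\sum_ix_i^{\lfloor\ka N\rfloor}$ have the limit covariance
\[
\mathcal B(\chi_{\ka_1},\chi_{\ka_2})=\tfrac14\,\ka_1(1-\ka_2),\qquad\ka_1\le\ka_2,
\]
which is that of one half of a standard Brownian bridge.

\end{document}
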